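# Tight bounds for counting linear extensions parameterized by clique-width

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the #LE problem we are given a partial order on $n$ elements, possibly as an acyclic digraph, and have to count its linear extensions. We show that this #P-complete problem is solvable in polynomial time whenever the order, its cover graph, its comparability graph, or its incomparability graph has bounded clique-width. If the digraph comes with a $k$-expression, our algorithm runs in time $n^{2k+O(1)}$. Under the Primal Pathwidth SETH, the exponent $2k$ is optimal up to an additive constant. The same reduction shows that the $\tilde O(n^{t+3})$ algorithm of Kangas, Koivisto and Salonen for cover graphs of treewidth $t$ is optimal in the same sense.

## 1 Introduction

Counting the linear extensions of a poset (#LE) is the same as counting the topological orderings of an acyclic digraph. Brightwell and Winkler [4] proved the problem #P-complete, and it remains so for posets of height two and of dimension two [9]. Polynomial-time algorithms are known for several classes, surveyed in [6]. They include posets of bounded width, series-parallel posets, posets of bounded decomposition diameter [13], trees [1], and N-free posets of bounded activity [11].

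For cover graphs of treewidth $t$, Kangas et al. [14] gave an $O(n^{t+4})$ algorithm. Kangas, Koivisto and Salonen [15] improved this to $\tilde O(n^{t+3})$ for fixed $t$. Eiben et al. [10] showed that this parameterization is W[1]-hard under Turing reductions, so the exponent is expected to grow with $t$. Their result does not determine how fast.

In this work, we consider *clique-width*. Bounded clique-width covers series-parallel posets, bounded decomposition diameter, and cover graphs of bounded treewidth. It also covers dense posets outside these classes, such as height-two posets whose cover graph is the bipartite complement of a tree. To our knowledge, it was open whether #LE is solvable in polynomial time on classes of bounded clique-width, and whether the exponent for treewidth is optimal. We settle both questions.

**Our results.** We start with the algorithms. The first applies to any digraph that generates the poset, including the Hasse diagram and the order relation itself.

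**Theorem 1.** *Given an acyclic digraph on $n$ vertices together with a $k$-expression, its topological orderings can be counted in time $n^{2k+O(1)}$.*

The second needs no expression and also applies to the undirected graphs associated with a poset. It is stated for rank-width and its directed version, which are bounded whenever clique-width is.

**Theorem 2.** *For every fixed $r\ge1$, #LE can be solved*

- *(a) in time $n^{O(r)}$ on acyclic digraphs of bi-rank-width at most $r$, and*
- *(b) in time $n^{O(r^2)}$ on posets whose cover graph, comparability graph, or incomparability graph has rank-width at most $r$.*

Our lower bounds take the form of an equivalence.

**Theorem 3.** *There is a constant $c_0$ such that the following statements are equivalent.*

1. *For some $\varepsilon>0$, the satisfying assignments of a CNF formula $\varphi$ can be counted in time $(2-\varepsilon)^w|\varphi|^{O(1)}$, given a path decomposition of width $w$ of its primal graph.*
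2. *For some $k\ge c_0$, #LE can be solved in time $O(n^{2k-27})$ on acyclic digraphs given with a linear $k$-expression.*
3. *For some $t\ge c_0$, #LE can be solved in time $O(n^{t-7})$ on posets given with a path decomposition of width $t$ of the cover graph.*

*Moreover, statement 1 holds if, for some $k\ge c_0$, #LE can be solved in time $O(n^{k-8})$ on posets given with a linear $k$-expression of the order relation or of the comparability graph.*

The Primal Pathwidth SETH of Lampis [18] asserts that even deciding satisfiability is impossible in the time of statement 1. Under this hypothesis, Theorem 1 and the algorithm of [15] are therefore optimal up to an additive constant in the exponent. Theorem 2(a) is optimal up to a constant factor in the exponent.

The hypothesis follows from the assumption that CNF formulas with $\nu$ variables and clauses of unrestricted length cannot be decided in time $(2-\varepsilon)^\nu|\varphi|^{O(1)}$ for any $\varepsilon>0$. We use neither ETH nor the fixed-clause-width form of SETH; see [17] for the distinction.

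**Related work.** Fomin et al. [12] determined the exponents of Max-Cut and Edge Dominating Set parameterized by clique-width up to constant factors, assuming ETH. Curticapean and Marx [7] determined the exponent of counting perfect matchings up to an additive constant, assuming #SETH. For #LE on general posets, recent preprints give algorithms faster than $2^n$ [19] and even subexponential in $n$ [21]. These are compatible with Theorem 3, which concerns polynomial running times for fixed width.

**Organization.** Section 2 fixes notation. Section 3 proves Theorems 1 and 2, and Section 4 proves Theorem 3. We close with open problems in Section 5.

## 2 Preliminaries

We write $[N]=\{1,\dots,N\}$. An acyclic digraph $D$ generates a poset $P$ by reachability. We write $e(D)=e(P)$ for the number of linear extensions.

The *order relation* of $P$ is the digraph with an arc $u\to v$ whenever $u<v$. The *Hasse diagram* keeps only the arcs $u\to v$ with no element strictly between $u$ and $v$. Their underlying graphs are the *comparability graph* and the *cover graph*. The *incomparability graph* is the complement of the comparability graph.

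The *primal graph* of a CNF formula has the variables as vertices, two being adjacent if they share a clause.

A map $f\colon V(D)\to[N]$ is *strict* if $f(u)<f(v)$ for every arc $u\to v$. Let $\Omega(D,N)$ be the number of strict maps. The topological orderings of $D$ are the strict maps onto $[n]$, so inclusion–exclusion gives

$$e(D)=\sum_{N=0}^{n}(-1)^{n-N}\binom nN\,\Omega(D,N).\tag{1}$$

This identity also underlies the algorithm of [14]. All our counts have $O(n\log n)$ bits.

**Clique expressions.** A *$k$-expression* builds a digraph with vertex labels in $[k]$ using four operations:

- *introduce* a single vertex with label $i$;
- take the disjoint *union* of two labeled digraphs;
- *relabel* all vertices with label $i$ to $j$;
- for $i\ne j$, *join* $i$ to $j$ by adding all arcs from label $i$ to label $j$.

For undirected graphs, a join adds edges. The *clique-width* is the least $k$ for which a $k$-expression exists. An expression is *linear* if each union adds a single vertex. As usual, we assume $k\le n$ and that expressions have length $O(k^2n)$.

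Given a listing of the vertices, call two vertices of a prefix *equivalent* if they have the same in-neighbors and the same out-neighbors outside the prefix.

**Observation 4.** *If every prefix of a given listing has at most $m$ equivalence classes, then a linear $(m+1)$-expression can be computed in polynomial time.*

Indeed, keep one label per class. Introduce the next vertex with an unused label, add its arcs by joins, and merge the labels that have become equivalent.

**Rank-width.** A *decomposition tree* of a set $V$ is a rooted binary tree whose leaves are the elements of $V$. We write $V_x$ for the set of leaves below a node $x$.

Let $M$ be an adjacency matrix over $\mathbb F_2$. For a graph, the *rank* of the cut $(A,V\setminus A)$ is $\operatorname{rk}M[A,V\setminus A]$. For a digraph, its *bi-rank* is

$$\operatorname{rk}M[A,V\setminus A]+\operatorname{rk}M[V\setminus A,A].$$

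The *rank-width* (respectively *bi-rank-width* [16]) is the least $r$ such that some decomposition tree has rank (respectively bi-rank) at most $r$ on all cuts $(V_x,V\setminus V_x)$.

Clique-width $k$ implies rank-width at most $k$ for graphs and bi-rank-width at most $2k$ for digraphs. Taking induced subgraphs does not increase rank-width, and complementation changes it by at most one.

Both cut functions are symmetric and submodular, and vanish on the empty set. For every such integer-valued function, Oum and Seymour [20] find a decomposition of width at most $r$, if one exists, in time $O(\gamma n^{8r+9}\log n)$. Here $\gamma$ is the time for one evaluation. We may therefore assume in Theorem 2 that suitable decomposition trees are available.

## 3 Upper Bound

By (1), it suffices to count strict maps into $[N]$ for each $1\le N\le n$. We fix such an $N$ throughout this section.

**Dynamic programming over an expression.** Vertices with the same label are treated alike by all later joins. Hence only the smallest and the largest value taken on each label matter. We store this information cumulatively, which turns a union into a pointwise product.

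For a subexpression $x$, let $D_x$ be the labeled digraph it builds. For $a\in[N+1]^k$ and $b\in\{0,\dots,N\}^k$, let $F_x(a,b)$ be the number of strict maps $f$ on $D_x$ such that $a_i\le f(v)\le b_i$ for every label $i$ and every vertex $v$ with that label. We write $a[i\leftarrow m]$ for the vector $a$ with its $i$-th entry replaced by $m$.

**Lemma 5.** *The tables satisfy the following recurrences.*

1. *If $x$ introduces a vertex with label $i$, then $F_x(a,b)=\max\{0,b_i-a_i+1\}$.*
2. *If $x$ is the union of $y$ and $z$, then $F_x(a,b)=F_y(a,b)F_z(a,b)$.*
3. *If $x$ relabels $i$ to $j$ in $y$, then $F_x(a,b)=F_y(a[i\leftarrow a_j],b[i\leftarrow b_j])$.*
4. *Let $x$ join $i$ to $j$ in $y$. If no vertex has label $i$, then $F_x=F_y$. Otherwise, with $a^m=a[j\leftarrow\max\{a_j,m+1\}]$,*

$$F_x(a,b)=\sum_{m=1}^{b_i}\Big(F_y(a^m,b[i\leftarrow m])-F_y(a^m,b[i\leftarrow m-1])\Big).$$

*Proof.* The first three cases follow from the definition. In the last case, a strict map on $D_y$ is strict on $D_x$ exactly when all its values on label $j$ exceed its maximum on label $i$. The $m$-th summand counts the maps with this property that obey the bounds $a,b$ and have maximum exactly $m$ on label $i$. ∎

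*Proof of Theorem 1.* Each table has $(N+1)^{2k}$ entries, and each entry takes $O(N)$ arithmetic operations. Since $k\le n$, we have $(N+1)^{2k}=O(n^{2k})$. At the root, the entry for $a=(1,\dots,1)$ and $b=(N,\dots,N)$ is $\Omega(D,N)$. Now apply (1). ∎

**Staircases.** A cut of rank $r$ may have $2^r$ different neighborhoods, so converting it to labels would give an exponent exponential in $r$. We bound the number of states directly instead, using representatives of neighborhood classes in the manner of Bui-Xuan, Telle and Vatshelle [5].

**Definition 6.** Let $A,B$ be disjoint vertex sets of a digraph. A *staircase* of length $s$ from $A$ to $B$ is a sequence $(a_1,b_1),\dots,(a_s,b_s)\in A\times B$ such that each $a_i\to b_i$ is an arc and there is no arc $a_i\to b_j$ with $i<j$. The *staircase width* of a decomposition tree is the maximum, over all nodes $x$, of the length of a staircase from $V_x$ to $V\setminus V_x$ or from $V\setminus V_x$ to $V_x$.

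**Lemma 7.** *Given a decomposition tree of $D$ of staircase width at most $\lambda$, where $\lambda\ge1$, we can compute $e(D)$ in time $n^{O(\lambda)}$.*

*Proof.* Let $f$ be a strict map on $D[V_x]$. Its *signature* consists of two functions on $V\setminus V_x$:

$$\mathrm{lo}_f(b)=\max\big(\{0\}\cup\{f(a):a\in V_x,\ a\to b\}\big),$$
$$\mathrm{hi}_f(b)=\min\big(\{N+1\}\cup\{f(a):a\in V_x,\ b\to a\}\big).$$

We first bound the number of signatures. Choose an inclusion-minimal $S\subseteq V_x$ such that restricting $a$ to $S$ in the first formula leaves $\mathrm{lo}_f$ unchanged. List $S$ as $a_1,\dots,a_s$ by nonincreasing value of $f$.

By minimality, each $a_j$ has an out-neighbor $b_j\notin V_x$ whose other in-neighbors in $S$ all have value less than $f(a_j)$. In particular, there is no arc $a_i\to b_j$ for $i<j$. This is a staircase, so $s\le\lambda$. Thus $\mathrm{lo}_f$ is determined by at most $\lambda$ pairs $(a,f(a))$. The same holds for $\mathrm{hi}_f$ by symmetry. Hence there are at most $(nN+1)^{2\lambda}$ signatures at $x$.

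For each signature that occurs, we store the number of strict maps having it and one representative map. This is immediate at the leaves.

Let $x$ have children $y$ and $z$. Strict maps $f$ on $D[V_y]$ and $g$ on $D[V_z]$ combine to a strict map exactly when

$$\mathrm{lo}_f(v)<g(v)<\mathrm{hi}_f(v)\quad\text{for all }v\in V_z.$$

Replacing $f$ by a map with the same signature does not affect this condition. By symmetry, neither does replacing $g$. So the condition can be tested on representatives. The signature of the combined map is obtained by taking pointwise maxima and minima outside $V_x$.

We can therefore compute the table at $x$ by going through all pairs of entries of the children, multiplying their counts when they combine. The single entry at the root is $\Omega(D,N)$, and (1) completes the proof. ∎

A staircase gives a triangular submatrix with ones on the diagonal, so its length is at most the bi-rank of the cut. For undirected graphs more work is needed, because forgetting directions can lower the rank. For cover graphs we use the fooling-set argument of Dietzfelbinger, Hromkovič and Schnitger [8].

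**Lemma 8.** *If a cut $(A,B)$ has rank at most $r$ in the cover graph, then every staircase from $A$ to $B$ in the Hasse diagram has length at most $r^2$.*

*Proof.* Given a staircase of length $s$, let $M_{ij}=1$ if $a_i$ and $b_j$ are adjacent in the cover graph, and $M_{ij}=0$ otherwise. Then $M_{ii}=1$.

If $i<j$ and $M_{ij}=1$, the corresponding arc must be $b_j\to a_i$. Hence $a_j<b_j<a_i<b_i$, which implies $M_{ji}=0$. So the entrywise product of $M$ and $M^{\mathsf T}$ is the $s\times s$ identity matrix. It is a submatrix of the Kronecker product $M\otimes M^{\mathsf T}$, whose rank is at most $r^2$. ∎

**Comparability graphs.** No such bound holds for comparability graphs in general. A chain whose elements alternate between $A$ and $B$ gives a long staircase in a cut of rank one. We show that this obstacle disappears in prime posets.

A set $S$ of elements is *autonomous* if each element outside $S$ is below all of $S$, above all of $S$, or incomparable with all of $S$. A poset $Q$ is *prime* if it has no autonomous set $S$ with $2\le|S|<|Q|$.

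**Lemma 9.** *Let $Q$ be prime, and let $(A,B)$ be a cut of rank at most $r$ in its comparability graph. If the chain $c_1<\dots<c_{2m}$ has its odd-indexed elements in $A$ and its even-indexed elements in $B$, then $m\le15r+5$.*

*Proof.* We repeatedly use the following fact: if $z$ is incomparable with $u$ and $v$, and $u\le y\le v$, then $z$ is incomparable with $y$.

Call $i\in[2m-2]$ a *break* if some element on the side opposite to $c_i$ is comparable with exactly one of $c_i,c_{i+2}$. Choose at most $r$ rows that span the row space of the cut matrix, with rows indexed by $A$. Two columns that differ must differ in one of these rows. By the fact above, each row changes its value at most twice along $c_2,c_4,\dots,c_{2m}$. Thus there are at most $2r$ even breaks, and symmetrically at most $2r$ odd breaks.

Divide the first $6\lfloor m/3\rfloor$ chain elements into *windows* of six consecutive elements. Call a window *clean* if none of its first four indices is a break. At most $4r$ windows are not clean.

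*Claim.* For every clean window $d_1<\dots<d_6$, there are incomparable elements $u\in A$ and $v\in B$ that both lie strictly between $d_1$ and $d_6$.

Suppose not. Every element of $Q$ is comparable with either all or none of the three window elements on the opposite side. Call it *near* in the first case and *far* in the second. All $d_i$ are near. A far element is incomparable with every $y$ satisfying $d_2\le y\le d_5$. Define

$$X=\{z\in A\text{ near}:d_2<z<d_4\},\qquad Y=\{z\in B\text{ near}:d_3<z<d_5\}.$$

Let $z'$ be near and incomparable with some $z\in X$.

- If $z'\in A$, it is comparable with $d_2$ and $d_4$. It must lie between them, so $z'\in X$.
- If $z'\in B$, it is comparable with $d_1$ and $d_5$ and must lie between them. This contradicts our supposition.

Hence $X$ is a union of components of the incomparability graph on the near elements. The same argument applies to $Y$, using $d_3,d_5$ for $z'\in B$ and $d_2,d_6$ for $z'\in A$.

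The components of an incomparability graph are linearly ordered, each lying entirely below the next. Let $S$ be the union of the components from that of $d_3\in X$ to that of $d_4\in Y$. All of $S$ lies strictly between $d_2$ and $d_5$. So far elements are incomparable with all of $S$, while near elements outside $S$ are below or above all of $S$. Thus $S$ is autonomous, contains $d_3$ and $d_4$, and misses $d_2$. This contradicts primality and proves the claim.

Take one such pair from each clean window. Elements taken from different windows are comparable. The pairs therefore give a submatrix $J-I$ of the cut matrix, where $J$ is the all-ones matrix. Its rank is at least its order minus one, so at most $r+1$ windows are clean. It follows that $\lfloor m/3\rfloor\le5r+1$. ∎

**Lemma 10.** *For $Q$ and $(A,B)$ as in Lemma 9, every staircase from $A$ to $B$ in the order relation has length at most $20r^2$.*

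*Proof.* Partially order the pairs of the staircase by setting $(a_j,b_j)\prec(a_i,b_i)$ if $b_j<a_i$. By Lemma 9, a chain in this order has at most $15r+5$ pairs.

If pairs with indices $i<j$ belong to an antichain, then neither $a_i<b_j$ nor $b_j<a_i$ holds. An antichain therefore gives a triangular submatrix of the cut matrix with ones on the diagonal, so it has at most $r$ pairs. By Dilworth's theorem, the staircase has length at most $r(15r+5)\le20r^2$. ∎

*Proof of Theorem 2.* Part (a) follows from Lemma 7, since staircase length is bounded by bi-rank. For cover graphs, apply Lemmas 7 and 8 to the Hasse diagram. The case of incomparability graphs reduces to that of comparability graphs by complementation. So assume that the comparability graph of $P$ has rank-width at most $r$.

For a poset $Q$ with positive integer weights, let $Q^*$ be obtained by replacing each element by a chain whose size is its weight. Let $S$ be autonomous in $Q$. Let $Q/S$ be obtained by keeping just one element of $S$ and giving it the total weight of $S$. We use the standard identity

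$$e(Q^*)=e(Q[S]^*)\cdot e((Q/S)^*).$$

It holds because, in a linear extension of $Q^*$, the elements of $Q[S]^*$ can be rearranged within their positions according to any linear extension of $Q[S]^*$.

An autonomous set with $2\le|S|<|Q|$ can be found in polynomial time if one exists: start from each pair and repeatedly add an element that violates the definition. Starting from $P$ with unit weights, the identity reduces our task to computing $e(Q^*)$ for at most $n$ weighted prime posets $Q$. Each is an induced subposet of $P$ and has total weight at most $n$.

For each such $Q$, compute a decomposition tree of rank at most $r$ for its comparability graph. Replace each leaf by a tree on the corresponding chain in which every $V_x$ is an initial segment or a singleton.

Consider staircases in the order relation of $Q^*$. At a new node, all elements of $V_x$ have the same in- and out-neighbors outside $V_x$, so staircases have length at most one. At an old node, a staircase cannot use two elements of one chain, for the same reason. It thus projects to a staircase of $Q$ of equal length. By Lemma 10, the staircase width is at most $20r^2$, and Lemma 7 applies. ∎

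## 4 Lower Bound

The reduction has two steps. We first show that, modulo a prime, linear extensions count weighted orientations of a multigraph. We then encode a CNF formula as such an orientation problem, in which one vertex transmits about $\log_2 n$ truth values.

Counting modulo primes goes back to Brightwell and Winkler [4] and is also central to the reduction of Eiben et al. [10]. Our orientation problem is a counting version of Target Outdegree Orientation [2]. To copy a number, we let two neighboring gadgets fill a fixed capacity, a device also used in the clique-packing reduction of Bojikian and Kratsch [3].

**Weighted orientations.** Let $H$ be a loopless multigraph with positive integer edge weights $\omega$ and nonnegative integer vertex targets $\tau$. Assume that the weights and the targets have the same sum $W$. An *orientation* assigns each edge to one of its ends. It is *valid* if every vertex $x$ receives total weight $\tau(x)$.

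Fix a prime $p>W+1$ and a linear order $x_1,\dots,x_K$ of $V(H)$, called the *hub order*. We build a digraph $D$ as follows.

- The vertices $x_1,\dots,x_K$ are the *hubs* of $D$. Add the *hub path* $x_1\to\dots\to x_K$.
- For each hub $x$, add a directed *padding path* on $p-1-\tau(x)$ new vertices, and an arc from its last vertex to $x$.
- For each edge $\eta=x_ix_j$ with $i<j$, add a directed *edge path* on $\omega(\eta)$ new vertices. Denote its last vertex by $\hat\eta$, and add the arcs $x_i\to\hat\eta\to x_j$.

The digraph $D$ is acyclic and has exactly $Kp$ vertices. For an orientation $\pi$, let $\operatorname{early}(\pi)$ be the number of edges assigned to their earlier end in the hub order.

**Lemma 11.** *We have*

$$e(D)\equiv\Gamma\sum_{\pi\text{ valid}}(-1)^{\operatorname{early}(\pi)}\pmod p,$$

*where*

$$\Gamma=\prod_{x\in V(H)}\frac{(p-1)!}{(p-1-\tau(x))!}\prod_{\eta\in E(H)}\frac1{\omega(\eta)!}$$

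*is a unit modulo $p$.*

*Proof.* All factorials in $\Gamma$ have arguments less than $p$, so $\Gamma$ is a unit.

If an acyclic digraph on $p$ vertices has a disconnected underlying graph, then its number of topological orderings is divisible by $p$. Indeed, this number is a multiple of $\binom pj$, where $0<j<p$ is the size of a component.

Cutting each topological ordering of $D$ into $K$ consecutive blocks of size $p$ gives

$$e(D)=\sum_{(B_1,\dots,B_K)}\ \prod_{i=1}^K e(D[B_i]).$$

The sum ranges over ordered partitions into sets of size $p$ with no arc from a later block to an earlier one. Modulo $p$, we may restrict it to partitions in which every block is connected.

Consider such a partition. After deleting the hubs, every component of $D$ has fewer than $p$ vertices. So each block contains a hub. There are $K$ blocks and $K$ hubs, so each block contains exactly one, and the hub path forces $x_i\in B_i$.

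Every vertex is connected to a hub within its own block. Consequently, each padding path lies in the block of its hub. A vertex on the edge path of $\eta$ can reach a hub only through $\hat\eta$. Hence the whole edge path lies in one block, which is the block of an end of $\eta$. This defines an orientation, and it is valid because all blocks have size $p$. Conversely, every valid orientation gives exactly one such partition.

It remains to evaluate $e(D[B_i])$. The digraph $D[B_i]$ is an oriented tree consisting of paths attached to $x_i$. If all its arcs pointed towards $x_i$, the number of topological orderings would be

$$\frac{(p-1)!}{(p-1-\tau(x_i))!\ \prod_{\eta:\,\pi(\eta)=x_i}\omega(\eta)!}.$$

The arcs that point away from $x_i$ are precisely the arcs $x_i\to\hat\eta$ for which $\eta$ is assigned to $x_i$ as its earlier end.

If $T'$ is obtained from an oriented tree $T$ on $p$ vertices by reversing an arc $\alpha$, then

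$$e(T)+e(T')=e(T-\alpha)\equiv0\pmod p,$$

because $T-\alpha$ is disconnected. So each arc pointing away from $x_i$ contributes a factor $-1$. Multiplying over all blocks proves the lemma. ∎

**From formulas to equations.** Fix a positive integer $q$. Let $\varphi$ be a CNF formula with $\nu$ variables and $\mu\ge1$ clauses, given with a path decomposition of width $w$ of its primal graph. After routine preprocessing, every variable occurs in some clause, no clause is empty, and no clause contains a variable twice.

The variables of each clause lie in a common bag. Choose such a bag for every clause, and number the clauses $C_1,\dots,C_\mu$ in the order of these bags.

We use *layers* $1,\dots,2\mu$, where layers $2i-1$ and $2i$ belong to $C_i$. For a variable $z$, let $I(z)$ be the smallest interval that contains both layers of every clause in which $z$ occurs. If $I(z)$ contains a layer of $C_i$, then $z$ lies in the bag chosen for $C_i$. Thus each layer lies in at most $w+1$ intervals.

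Put $b=\lceil(w+1)/q\rceil$. By greedily coloring the intervals, we give each variable $z$ a *group* $g(z)\in[q]$ and a *position* $j(z)\in\{0,\dots,b-1\}$. Variables with intersecting intervals receive different pairs $(g(z),j(z))$.

We introduce a $0/1$ unknown $y_{\ell,z}$ for each $z$ and each $\ell\in I(z)$. For each clause $C_i$, we put $h_i=\lceil\log_2|C_i|\rceil$ and introduce $0/1$ *slack unknowns* $u_{i,j}$ for $0\le j<h_i$.

For $\ell\in[2\mu]$ and $g\in[q]$, let $Z_{\ell,g}$ be the set of variables $z$ in group $g$ with $\ell,\ell+1\in I(z)$. The *register* $R_{\ell,g}$ is the equation

$$\sum_{z\in Z_{\ell,g}}2^{j(z)}\,(y_{\ell,z}+y_{\ell+1,z})=\sum_{z\in Z_{\ell,g}}2^{j(z)}.$$

If $Z_{\ell,g}$ is empty, it reads $0=0$. The *clause equation* $E_i$ is

$$\sum_{z\in C_i}y_{2i-1,z}+\sum_{\neg z\in C_i}y_{2i,z}+\sum_{j=0}^{h_i-1}2^ju_{i,j}=2^{h_i}.$$

**Lemma 12.** *The number of $0/1$ solutions of this system equals the number $\#\varphi$ of satisfying assignments of $\varphi$.*

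*Proof.* The positions of the variables in $Z_{\ell,g}$ are distinct. By uniqueness of binary representations, $R_{\ell,g}$ holds exactly when $y_{\ell+1,z}=1-y_{\ell,z}$ for all $z\in Z_{\ell,g}$. Solutions of the registers therefore correspond bijectively to truth assignments. The value of $z$ appears on the odd layers and its negation on the even layers.

The first two sums in $E_i$ then count the true literals of $C_i$, of which there are at most $2^{h_i}$. The last sum takes each value in $\{0,\dots,2^{h_i}-1\}$ exactly once. Hence $E_i$ has one solution in the slack unknowns if $C_i$ is satisfied, and none otherwise. ∎

**From equations to orientations.** The vertices of $H$ are the equations, the unknowns, and a *sink*. For each unknown $y$, including the slack unknowns, we add the following edges.

- For each equation in which $y$ has a nonzero coefficient, add an edge from $y$ to that equation with the coefficient as its weight.
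- If the number of these edges is even, add an edge of weight $1$ from $y$ to the sink.
- Call the edges added so far *light*, and let $\sigma_y$ be their total weight. Add one *heavy* edge of weight $\sigma_y$ from $y$ to the sink.

The target of $y$ is $\sigma_y$, and the target of an equation is its right-hand side. The target of the sink is $\sum_y\sigma_y$ minus the sum of all right-hand sides. This is nonnegative, since no right-hand side exceeds the sum of the coefficients in its equation.

Both the weights and the targets sum to $W=2\sum_y\sigma_y$. For fixed $q$, we have

$$K=|V(H)|\le|\varphi|^{O(1)},\qquad W\le2^b|\varphi|^{O(1)}.\tag{2}$$

**Lemma 13.** *For every hub order and every prime $p>W+1$, the residue of $\#\varphi$ modulo $p$ can be computed from $e(D)$ in time polynomial in $|V(D)|$.*

*Proof.* An unknown $y$ meets its target in exactly two ways. It receives either just its heavy edge or just all its light edges. Interpret these as $y=1$ and $y=0$, respectively. Every edge is incident with exactly one unknown, so each $0/1$ vector determines an orientation.

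In this orientation, each equation receives the value of its left-hand side. If all equations meet their targets, then so does the sink, because weights and targets have the same sum. By Lemma 12, there are exactly $\#\varphi$ valid orientations.

Each unknown has an odd number of light edges and one heavy edge. Changing its value therefore reassigns an even number of edges and preserves the parity of $\operatorname{early}(\pi)$. So all valid orientations have the same sign as the orientation $\pi_0$ of the all-zero vector, whether or not $\pi_0$ is valid. Lemma 11 gives

$$e(D)\equiv(-1)^{\operatorname{early}(\pi_0)}\,\Gamma\cdot\#\varphi\pmod p.$$

The factor in front of $\#\varphi$ is a unit that we can compute. ∎

**Bounding the width.** We list the vertices of $H$ in an order called the *schedule*. It starts with the sink. For $\ell=1,\dots,2\mu$, it continues as follows.

1. If $\ell=2i-1$, list $E_i$ and then its slack unknowns.
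2. For $g=1,\dots,q$, list $R_{\ell,g}$ and then the unknowns $y_{\ell,z}$ with $g(z)=g$.

Every unknown comes after all its neighbors in $H$. Call a vertex of a prefix of the schedule *open* if it has a neighbor in $H$ outside the prefix. While group $g$ of layer $\ell$ is being listed, the open vertices are among

- the sink and the current clause equation,
- the registers $R_{\ell,1},\dots,R_{\ell,g}$, and
- the registers $R_{\ell-1,g},\dots,R_{\ell-1,q}$.

During step 1, the only open registers belong to the previous layer. Hence every prefix has at most $q+3$ open vertices.

**Lemma 14.** *Use the schedule as the hub order, and let $P$ be the poset generated by $D$. In polynomial time, we can compute a path decomposition of the cover graph of $P$ of width at most $q+6$. We can also compute linear $(q+7)$-expressions of its order relation and of its comparability graph.*

*Proof.* Let $U_i$ consist of $x_{i-1}$ and the open vertices of the prefix $x_1,\dots,x_{i-1}$, with $U_1=\emptyset$. Then $|U_i|\le q+4$. Let *stage $i$* consist of the padding path of $x_i$, the edge paths of the edges whose later end is $x_i$, and $x_i$ itself.

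For stage $i$, keep $U_i\cup\{x_i\}$ in every bag and traverse the paths of the stage using two additional vertices at a time. Concatenating these bags gives a path decomposition of the underlying graph of $D$ with bags of size at most $q+7$. The cover graph is a subgraph of this graph.

For the expressions, list the stages in order. Within stage $i$, list each path from its first to its last vertex, and list $x_i$ last. This is a topological ordering, so no unlisted element is below a listed one.

Consider a prefix whose next vertex belongs to stage $i$, and let $v$ belong to an earlier stage. Then $v\le x_{i-1}$, and every arc leaving the earlier stages starts in $U_i$. Since $U_i$ is a chain, the unlisted elements above $v$ are determined by the least $x\in U_i$ with $v\le x$. This gives at most $q+4$ classes in the order relation.

The completed paths of stage $i$ form one further class, as the elements above them that are still unlisted are exactly those at or above $x_i$. The listed part of the current path forms another. Observation 4 yields a linear $(q+7)$-expression. Forgetting directions gives the expression for the comparability graph. ∎

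To obtain the factor two in Theorem 3, we let two registers share a label. One is accessed only from below and the other only from above. These correspond to the minimum and the maximum stored for each label in Lemma 5.

**Lemma 15.** *Let $q=2m$. For a suitable hub order, we can compute in polynomial time an acyclic digraph $D'$ that generates the same poset as $D$, together with a linear $(m+13)$-expression of $D'$.*

*Proof.* The hub order consists of three consecutive *segments*, each ordered internally by the schedule:

1. the sink, the clause equations, the slack unknowns, and the unknowns $y_{\ell,z}$ with $g(z)$ odd;
2. all registers;
3. the unknowns $y_{\ell,z}$ with $g(z)$ even.

For $i\in[m]$, call $R_{\ell,2i-1}$ and $R_{\ell,2i}$ the *pair* $(\ell,i)$. The hub path contains the arc $R_{\ell,2i-1}\to R_{\ell,2i}$. We obtain $D'$ by adding the following arcs.

- If $\eta$ joins $R_{\ell,2i-1}$ to an unknown of layer $\ell+1$, then $D$ contains $\hat\eta\to R_{\ell,2i-1}$. Add $\hat\eta\to R_{\ell,2i}$.
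- If $\eta$ joins $R_{\ell,2i}$ to an unknown of layer $\ell+1$, then $D$ contains $R_{\ell,2i}\to\hat\eta$. Add $R_{\ell,2i-1}\to\hat\eta$.

All new arcs are implied by transitivity. In $D'$, the two registers of a pair $(\ell,i)$ have the same in- and out-neighbors on the edge paths of the unknowns of layer $\ell+1$.

We list $V(D')$ by going through the *schedule*. On reaching a hub $x$, list $x$, then its padding path, and then the edge paths of the edges joining $x$ to vertices earlier in the schedule. List each path from its first to its last vertex. When $\hat\eta$ is listed, all its neighbors have already been listed.

Consider a prefix, and give each of the following vertices its own class:

- the most recently listed vertex;
- the most recently listed hub of each segment;
- the first hubs of segments 2 and 3, if they are listed;
- the sink and the current clause equation.

These are at most eight vertices. They include the current hub and every listed hub with an unlisted neighbor on the hub path. Every other listed vertex with an unlisted neighbor is a register.

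Suppose that the current hub belongs to group $g$ of layer $\ell$, and put $i^*=\lceil g/2\rceil$. Give the at most four listed registers of the pairs $(\ell-1,i^*)$ and $(\ell,i^*)$ their own classes.

The remaining registers with unlisted neighbors belong to pairs $(\ell,i)$ with $i<i^*$ or to pairs $(\ell-1,i)$ with $i>i^*$. For each such pair, all edge paths for its own layer have been listed, and none for the following layer. Its registers are therefore equivalent, unless one of them was singled out above. The registers thus contribute at most $4+(m-1)$ further classes.

If the current hub is a clause equation or a slack unknown, only the $m$ pairs of the previous layer contribute. If it is the sink, no register has been listed.

Adding one class for the vertices without unlisted neighbors gives at most $8+(m+3)+1=m+12$ classes. Now apply Observation 4. ∎

*Proof of Theorem 3.* Suppose first that statement 2, statement 3, or the hypothesis of the last sentence holds. Set $q=2(k-13)$, $q=t-6$, or $q=k-7$, respectively. By Lemmas 14 and 15, in each case the assumed algorithm computes $e(D)$ in time $O(n^{q-1})$, where $n=Kp$.

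Constructing the instance with its expression or decomposition, and applying Lemma 13, takes time $n^{O(1)}$ with an exponent independent of $q$. We choose $c_0$ so that $q-1$ exceeds this exponent.

Run the reduction for the $\nu+1$ smallest primes greater than $W+1$. Their product exceeds $2^\nu$, so Lemma 13 and the Chinese remainder theorem determine $\#\varphi$. By Chebyshev's estimates, these primes are $O((W+\nu)\log(W+\nu))$. By (2), every instance has $n\le2^b|\varphi|^{O(1)}$ vertices. The total time is

$$2^{b(q-1)}|\varphi|^{O(q)}\le2^{(1-1/q)w}|\varphi|^{O(q)}.$$

Since $q$ is fixed, statement 1 follows.

Conversely, assume statement 1 with $\varepsilon<1$, and write $2-\varepsilon=2^{1-\delta}$. By (1), it suffices to compute $\Omega(D,N)$ for $N\le n$. Encode each number in $\{0,\dots,N+1\}$ by $\lceil\log_2(n+2)\rceil$ Boolean variables. Any condition on a constant number of such numbers can be expressed by $n^{O(1)}$ clauses, one for each forbidden bit pattern.

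Given a path decomposition of width $t$ of the cover graph, use one number $f(v)$ for each element. Require $f(v)\in[N]$, and require $f(u)<f(v)$ for every arc of the Hasse diagram. Replacing each element in each bag by its bits gives a path decomposition of the primal graph of width at most $(t+1)\lceil\log_2(n+2)\rceil$.

Given a linear $k$-expression, use the numbers $f(v)\in[N]$ and also track the current minimum and maximum of $f$ on each label. For an empty label, these are $N+1$ and $0$. Adding a vertex or relabeling replaces a constant number of tracked numbers by new ones. Each new number is required to be the appropriate function of a constant number of earlier ones. A join from $i$ to $j$ requires the maximum on $i$ to be less than the minimum on $j$. Using one bag per operation gives a path decomposition of width $(2k+O(1))\lceil\log_2(n+2)\rceil$.

In both cases, satisfying assignments correspond bijectively to strict maps. For fixed $t$ and $k$, we obtain running times $O(n^{(1-\delta)t+c})$ and $O(n^{(1-\delta)2k+c})$, where $c$ depends on neither $t$ nor $k$. Statements 2 and 3 follow for all sufficiently large $k$ and $t$. ∎

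## 5 Conclusion

We have shown that linear extensions can be counted in polynomial time whenever the order or one of its standard graphs has bounded clique-width. Under the Primal Pathwidth SETH, the optimal exponent is $2k\pm O(1)$ for digraphs given with a $k$-expression, and $t\pm O(1)$ for cover graphs of treewidth $t$. All our width bounds are preserved when a minimal element is deleted. Hence the algorithms also yield polynomial-time uniform sampling, by choosing the first element $v$ with probability $e(P-v)/e(P)$ and recursing.

Two gaps remain. If the $k$-expression describes the full order relation, our bounds place the exponent between $k-O(1)$ and $2k+O(1)$. Which leading constant is correct? For cover graphs and comparability graphs of rank-width $r$, they place it between $\Omega(r)$ and $O(r^2)$. Does forgetting the directions really force a superlinear exponent?

## References

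[1] M. D. Atkinson. On computing the number of linear extensions of a tree. *Order* 7, 1990.

[2] H. L. Bodlaender, G. Cornelissen, M. van der Wegen. Problems hard for treewidth but easy for stable gonality. *WG*, 2022.

[3] N. Bojikian, S. Kratsch. Tight bounds for clique-packing parameterized by clique-width. arXiv:2606.31873, 2026.

[4] G. Brightwell, P. Winkler. Counting linear extensions. *Order* 8, 1991.

[5] B.-M. Bui-Xuan, J. A. Telle, M. Vatshelle. Boolean-width of graphs. *Theoretical Computer Science* 412, 2011.

[6] S. H. Chan, I. Pak. Linear extensions of finite posets. arXiv:2311.02743, 2023.

[7] R. Curticapean, D. Marx. Tight conditional lower bounds for counting perfect matchings on graphs of bounded treewidth, cliquewidth, and genus. *SODA*, 2016.

[8] M. Dietzfelbinger, J. Hromkovič, G. Schnitger. A comparison of two lower-bound methods for communication complexity. *Theoretical Computer Science* 168, 1996.

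[9] S. Dittmer, I. Pak. Counting linear extensions of restricted posets. arXiv:1802.06312, 2018.

[10] E. Eiben, R. Ganian, K. Kangas, S. Ordyniak. Counting linear extensions: Parameterizations by treewidth. *Algorithmica* 81, 2019.

[11] S. Felsner, T. Manneville. Linear extensions of N-free orders. *Order* 32, 2015.

[12] F. V. Fomin, P. A. Golovach, D. Lokshtanov, S. Saurabh. Almost optimal lower bounds for problems parameterized by clique-width. *SIAM Journal on Computing* 43, 2014.

[13] M. Habib, R. H. Möhring. On some complexity properties of N-free posets and posets with bounded decomposition diameter. *Discrete Mathematics* 63, 1987.

[14] K. Kangas, T. Hankala, T. Niinimäki, M. Koivisto. Counting linear extensions of sparse posets. *IJCAI*, 2016.

[15] K. Kangas, M. Koivisto, S. Salonen. A faster tree-decomposition based algorithm for counting linear extensions. *Algorithmica* 82, 2020.

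[16] M. M. Kanté, M. Rao. The rank-width of edge-coloured graphs. *Theory of Computing Systems* 52, 2013.

[17] M. Kundu, F. Panolan, S. Saurabh, J. Xue, M. Zehavi. After ETH: Foundations of subexponential parameterized algorithms. arXiv:2612.03668, 2026.

[18] M. Lampis. The primal pathwidth SETH. *SODA*, 2025.

[19] K. Oka. Counting linear extensions faster than $2^n$. arXiv:2608.19505, 2026.

[20] S. Oum, P. Seymour. Testing branch-width. *Journal of Combinatorial Theory, Series B* 97, 2007.

[21] Exact subexponential counting of linear extensions. Preprint, arXiv:2612.36006, 2026.
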